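# Colorings with prescribed class sizes at the Brooks bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which color class sizes are guaranteed by the maximum degree of a graph. Let G be a connected graph with n vertices and maximum degree k ≥ 3, other than K_{k+1} and, for odd k, K_{k,k}. We prove that G has a coloring with any prescribed class sizes that sum to n and do not exceed n/k. If k divides n, or if n ≥ k(k−1)², we determine exactly which sizes are guaranteed: the only obstructions are the S-color inequalities of the Equitable Coloring Polytope. These results strengthen the recently proved Chen–Lih–Wu conjecture and give the Brooks-type version of Birken's theorem on skewed colorings.

## 1. Introduction

In many applications of graph coloring, colors are resources and each resource has its own capacity. The *type* of a coloring is the sequence c = (c₁, …, c_N) of the sizes of its nonempty classes, in nonincreasing order. The Equitable Coloring Problem [10] deals with the most balanced types. If n = ks + r with 0 ≤ r < k, an *equitable k-coloring* of a graph with n vertices has type (e₁, …, e_k), where e_j = s+1 for j ≤ r and e_j = s for j > r.

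Méndez-Díaz, Nasini and Severín [9] studied the polytope of equitable colorings. Its dimension, and many of their facet conditions, depend on which colorings exist. The classical existence result is due to Hajnal and Szemerédi [5]: a graph of maximum degree Δ has an equitable k-coloring for every k > Δ.

This result was recently extended in two directions. Birken [1], proving a conjecture of Kuchukova, Perkins and Povill [8], showed that any class sizes not exceeding n/(Δ+1) can be prescribed. An Ore-type version is studied in [12]. In the other direction, Choi and Sieniawski proved the conjecture of Chen, Lih and Wu [3], which is the equitable counterpart of Brooks' theorem [2].

**Theorem A** ([4]). *Let k ≥ 3. A connected graph of maximum degree at most k has an equitable k-coloring, unless it is K_{k+1}, or k is odd and it is K_{k,k}.*

Our goal is to join both directions. Consider s ≥ 2 copies of K_k and one copy of K_r, linked in a chain by disjoint edges. This graph is connected and has maximum degree k, and each of its types satisfies

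$$c_j\le e_j\qquad(1\le j\le k).\tag{1}$$

Equivalently, Σ_{j∈S} c_j ≤ |S|s + min{|S|, r} for every set S of colors. These are the bounds in the *S-color inequalities* of [9]. Question 7.1 of [12] asks whether (1) is sufficient for every connected graph of maximum degree k, apart from the Chen–Lih–Wu exceptions. For N ≤ k this is Theorem A. Our main result concerns the other types.

**Theorem 1.** *Let k ≥ 3, and let G be a graph with n vertices, maximum degree at most k and no K_{k+1}. Let c₁ ≥ … ≥ c_N ≥ 1 be integers with sum n, where N ≥ k+1. If (1) holds and*

$$n-c_{k+1}>(k-1)c_1,\tag{2}$$

*then G has a coloring of type c.*

**Remark 2.** Let N ≥ k+1. If c₁ ≤ n/k, then (1) holds. So does (2), since its failure would give n = kc₁ and c_{k+1} = c₁. If instead c₁ = s+1, then kc_{k+1} ≤ n − c₁, and this yields (2) whenever s ≥ (k−1)(k−r).

Together with Theorem A, this gives the following result.

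**Corollary 3.** *Let G be a connected graph with n vertices and maximum degree k ≥ 3, other than K_{k+1} and, for odd k, K_{k,k}.*

*(a) G has a coloring of every type with c₁ ≤ n/k.*

*(b) If k divides n, or n ≥ k(k−1)², then G has a coloring of every type satisfying (1).*

Thus, for each k ≥ 3, the question of [12] is answered affirmatively for all but finitely many graphs.

We use Theorem A as the base of an induction. The framework of accessible and terminal classes comes from Kierstead and Kostochka [6], and Lemma 6 is in the spirit of their reductions in [7]. Lemma 11 and the minimization of edges in Section 3.3 come from Choi and Sieniawski [4], who also prove a counterpart of Lemma 12. Our proof of that lemma is a vertex-shuffling argument of the kind found in [11]. The main new tools are the peeling lemma and the counting arguments built on it.

The paper is organized as follows. In Section 2 we fix a minimal counterexample, and in Section 3 we choose an extremal partial coloring of it. Section 4 introduces peelings. Section 5 completes the proof, and Section 6 contains a further consequence and our conclusions.

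We use the following notation. For X ⊆ V(G), N_X(v) is the set of neighbors of v in X and d_X(v) = |N_X(v)|. For v ∈ X we put N_X[v] = N_X(v) ∪ {v}. We omit X when X = V(G). A vertex *sees* X if it has a neighbor in X.

## 2. A minimal counterexample

**Lemma 4.** *Let k ≥ 3. A graph with maximum degree at most k, no K_{k+1}, and order not divisible by k has an equitable k-coloring.*

*Proof.* Equitable colorings of components can be merged by permuting colors. Hence Theorem A colors everything except the components K_{k,k} when k is odd, and two different class sizes occur. Each remaining component has a k-coloring of type (3,2,…,2,1). Add these components one at a time, joining the class of size 3 to a smaller class and the class of size 1 to a larger one. ∎

Suppose that Theorem 1 is false. Choose a counterexample minimizing k, then n, then the number of edges. Subject to this, take c lexicographically largest. Put m = c₁.

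A *near-coloring* is a coloring of G − v, for some vertex v, with class sizes c₁, …, c_{N−1}, c_N − 1.

**Lemma 5.** *G has a near-coloring, and c_N ≥ 2.*

*Proof.* The second statement follows from the first, since otherwise v could form the last class.

Suppose that c_j < min{e_j, m} for some j ≤ k, and take the least such j. Obtain c′ by moving one unit from c_N to c_j. If G has a coloring of type c′, we uncolor a vertex of class j. Such a coloring exists if c′ has more than k positive entries, because c′ satisfies (1) and (2) and is lexicographically larger than c. Otherwise c′ = (e₁, …, e_k). We then apply Lemma 4 to G if k does not divide n, and to any G − v if it does.

It remains to consider c_j = min{e_j, m} for all j ≤ k. These entries sum to less than n, so they all equal m and n − 1 ≥ km. If more than k of the required sizes are positive, Remark 2 and the minimality of n apply to any G − v. Otherwise n = km+1, and we uncolor a vertex in the largest class of an equitable k-coloring. ∎

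**Lemma 6.** *If u and v are adjacent, |N[u] ∖ N[v]| ≤ 1 and |N[v] ∖ N[u]| ≤ 1, then N[u] = N[v].*

*Proof.* We first show that G does not contain K_{k+1} minus an edge. Suppose that y₁ and y₂ are nonadjacent and complete to a (k−1)-clique K. Delete the edges from y₂ to K. If y₁ has a neighbor t outside K, replace y₁t by y₂t. By minimality, the new graph has a coloring of type c. Permute the colors on its component K + y₁ so that y₁ gets the color of y₂ if that color occurs there, and otherwise any color different from that of t. This colors G, a contradiction.

Now suppose that u′ ∈ N[u] ∖ N[v], and delete uu′. If there is v′ ∈ N[v] ∖ N[u], also delete vv′ and add u′v′. No K_{k+1} arises, so the new graph has a coloring of type c. If u has the color of u′, or v has the color of v′, interchange the colors of u and v. Again this colors G. ∎

## 3. Configurations

### 3.1. Exchanges

Given a near-coloring, let R be its last class, of size c_N − 1. We draw an arc C → C′ between two classes if some vertex of C, called a *witness*, does not see C′. A class is *accessible* if it has a directed path to R. Moving the witnesses along such a path completes R and leaves the first class one vertex short.

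Let a be the largest number of accessible classes in a near-coloring, and put b = k − a.

**Definition 7.** A *configuration* is the family of accessible classes of a near-coloring that has a of them. We denote its union by A and put B = V(G) ∖ A.

- A vertex z ∈ B is *good* if G[B − z] has a coloring with the class sizes not used in A. It is *tight* if d_A(z) = a.
- If w is the only neighbor of z ∈ B in a class C, then z is a *leaf of w*, and a *leaf in C*.
- A vertex of A is *movable* if it does not see some class of the configuration other than its own.
- A class C ≠ R is *terminal* if every other class of the configuration has a path to R avoiding C.

From now on, classes are those of a configuration unless stated otherwise.

Every vertex of B sees every class. For a colored vertex this holds by definition. For the uncolored vertex, a failure would let us complete the coloring. Hence b ≥ 0 and, using (2),

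$$d_B(z)+\sum_C\bigl(d_C(z)-1\bigr)\le b\quad(z\in B),\qquad |B|\ge bm+2.\tag{3}$$

In particular, a vertex z ∈ B with d_B(z) = b is tight. A vertex of A that is not movable has at most b+1 neighbors in B.

If z is a good leaf of w ∈ C, to *exchange* z and w means to replace C by C − w + z.

**Lemma 8.** *Let z be a good leaf of w ∈ C.*

*(a) The vertex w is not a witness for any arc of a path to R.*

*(b) If every class still reaches R after the exchange, the result is a configuration in which w is good, and z is adjacent to all other leaves of w.*

*(c) The hypothesis of (b) holds if z is tight or C is terminal. If C is terminal, then w is not movable and C remains terminal.*

*Proof.* (a) Otherwise we move the witnesses from C onwards, put z into C − w and color B − z. This gives a coloring of type c.

(b) A coloring of B − z gives a near-coloring with w uncolored. By the choice of a, it has no further accessible class. The other leaves of w must therefore see C − w + z.

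(c) Fix a path to R from every class, together with its witnesses. If C is terminal, let the paths from the other classes avoid C. By (a), w is not one of these witnesses. If z is tight, no neighbor of z is one of them. In both cases all the paths survive. Finally, a movable vertex of a terminal class witnesses the first arc of some path to R. ∎

**Lemma 9.** *We have a ≥ 3.*

*Proof.* Since n ≥ (k+1)c_N, at least k+1 vertices outside R do not see R. They lie in A, so a ≥ 2. Suppose that a = 2, and let C be the class containing them.

As N > k, the uncolored vertex does not see some color class inside B. Together they form a stable set I of more than c_N good vertices. For w ∈ R, let q(w) be the number of its leaves in I.

If z ∈ I is a leaf of w, then z is not adjacent to all the witnesses of C → R, so Lemma 8(b) applies. It shows that q(w) = 1 and that w sees C. Thus d_B(w) + q(w) ≤ k for all w ∈ R. Since |B| > (k−1)c_N, we obtain the contradiction

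$$k(c_N-1)\ge\sum_{w\in R}\bigl(d_B(w)+q(w)\bigr)\ge |B|+|I|>kc_N.\qquad∎$$

### 3.2. Critical components

A component of G[B] is *critical* if it is K_{b+1}, or if b = 2 and it is an odd cycle. A configuration without critical components is *clean*.

**Lemma 10.** *Let b ≥ 1. Every vertex of a critical component is good. If there is at most one critical component, every vertex of B is good.*

*Proof.* Let K be critical, and color B − v for a good vertex v. If v ∉ K, then K uses at least b+1 colors, one of which is absent from N_B(v). Give it to v and uncolor a vertex of K of that color. So some vertex of K is good, and by the symmetry of K all of them are.

For the second statement let H = G[B − z] and h = |V(H)| ≥ bm+1. The required sizes lie between 2 and m, so there are at least b+1 of them.

*Case b ≥ 3.* If H has no K_{b+1}, we apply Theorem 1 with b in place of k. If at least b+2 sizes equal m, we apply it with b+1 < k. Otherwise we color the copy of K_{b+1} with the b+1 largest colors. At least b(m−1) vertices remain, and the remaining sizes lie between 1 and m−1, so Theorem 1 applies with b. In each case Remark 2 gives the hypotheses.

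*Case b ≤ 2.* Deleting a suitable vertex from H leaves a graph with an equitable b-coloring. With that vertex as a singleton class, we get a type that majorizes the required one. If two classes, one possibly empty, differ in size by at least two, then interchanging their colors on a suitable path component moves one unit from the larger to the smaller. Such transfers produce every majorized type. ∎

The next lemma is the argument of [4, Lemma 3.5].

**Lemma 11.** *Let z be good and tight. Exchange z with a neighbor in A, then exchange the expelled vertex with a neighbor in the new set A, and so on. If every vertex that can be expelled in this way is tight, then N_A(z) induces a complete component of G[A].*

*Proof.* Let H be the component of z in G[A + z]. Every vertex of H can be expelled by exchanging along a path, so H is a-regular. If H is not complete, Brooks' theorem gives a coloring ψ of H with the a colors of the configuration.

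Repeatedly exchange the outside vertex u with its neighbor of color ψ(u). Each step increases the number of vertices colored according to ψ. This cannot go on forever. ∎

**Lemma 12.** *We have b ≥ 1, and there is a clean configuration.*

*Proof.* If b = 0, every vertex of B is tight in every configuration, and Lemma 11 yields K_{k+1}.

Take a configuration with the fewest critical components, and suppose that K is one of them. If z ∈ K is exchanged with any neighbor w ∈ A, then w lies in a critical component, and the new configuration is again minimal. By Lemma 11, N_A(z) is a complete component of G[A].

If b = 1, then N_A(z) + z is a k-clique. By Lemma 6, all its vertices are adjacent to the neighbor of z in B, which gives K_{k+1}. Hence b ≥ 2.

We claim that no two vertices u, u′ ∈ K have a common neighbor in A. Otherwise N_A(u) = N_A(u′). Exchanging u with any x ∈ N_A(u) gives a critical component containing x and K − u. By regularity, N_B(x) = N_B[u], and likewise N_B(x) = N_B[u′]. So K is complete, and K ∪ N_A(u) is a (k+1)-clique. The claim follows.

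Put K₁ = K. At step i choose z_i ∈ K_i, with z_i ≠ w_{i−1} if i > 1. Exchange it with a neighbor w_i ∈ A, and let K_{i+1} be the critical component containing w_i.

Assume that K₁, …, K_i are disjoint and that z₁, …, z_{i−1} are still in A. Then z_i has been in B from the beginning, so it is adjacent to no earlier z_j. Thus z₁, …, z_i all lie in A after step i. If K_{i+1} met some K_j − z_j, it would contain that set, and z_j would contradict the claim. We obtain infinitely many disjoint components, which is impossible. ∎

### 3.3. The fixed configuration

We now fix a clean configuration for which G[A] has the fewest edges. For y ∈ B we write d(y) for its degree in this fixed graph G[B].

**Lemma 13.** *Let z ∈ B with d(z) = b. If w ∈ N_A(z) is adjacent to at least b vertices of N_B[z], then N_B(w) = N_B[z].*

*Proof.* Suppose that the exchanges of Lemma 11, started at z, reach a first vertex u that is not tight. Then G[A + z − u] has fewer edges than G[A]. The new configuration is clean, since u has fewer than b neighbors in B − z. This contradicts our choice.

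Hence N_A(z) is a complete component of G[A]. So d_B(w) ≤ b+1, and Lemma 6 applies to z and w. ∎

For a class X, let 𝒯(X) be the set of other classes all of whose paths to R contain X. Note that 𝒯(R) is nonempty. Choose X such that 𝒯 = 𝒯(X) is nonempty and as small as possible, and put

$$\ell=|\mathcal T|,\qquad D=b+\ell+1.$$

If C ∈ 𝒯, then 𝒯(C) is a proper subset of 𝒯, so C is terminal. Every class outside 𝒯 has a path to R avoiding 𝒯. Arcs of the configuration that leave 𝒯 end in X. Therefore a vertex in a class of 𝒯 sees the a − ℓ − 1 classes outside 𝒯 ∪ {X}, and so

$$\text{it has at most } D \text{ neighbors in } B\cup X\cup\bigcup\mathcal T.\tag{4}$$

We will need exchanges in two classes at once.

**Lemma 14.** *Let C, C′ ∈ 𝒯 be distinct. Starting from the fixed configuration, perform exchanges in C and C′. Suppose that every vertex entering C′ was originally in B and was a leaf in every class of 𝒯 ∖ {C, C′}. Then each step gives a configuration in which C is terminal.*

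*Proof.* Fix a path from C to R avoiding C′. From every other class fix a path avoiding C, and avoiding 𝒯 if it starts outside 𝒯. Fix their witnesses.

No chosen arc enters C. A chosen arc entering C′ starts in 𝒯 ∖ {C, C′}. Its witness is movable and has no leaves, so it is adjacent to no vertex entering C′. By Lemma 8(a), no chosen witness is ever expelled. Hence all the paths survive. ∎

## 4. Peeling a terminal class

**Definition 15.** Let C be a terminal class of a clean configuration. A *peeling* of C is a sequence of disjoint pairs (z₁,w₁), …, (z_p,w_p) such that {z₁, …, z_p} is a stable subset of B and

$$N_C(z_i)\setminus\{w_1,\dots,w_{i-1}\}=\{w_i\}.$$

We put C° = C ∖ {w₁, …, w_p} and C* = C° ∪ {z₁, …, z_p}. The vertices of the sets Q_i = N_B[z_i] are *covered*. For w ∈ C*, P(w) is the set of vertices of B ∖ C* whose only neighbor in C* is w.

We may be unable to perform all these exchanges, because critical components can accumulate. Nevertheless, C* retains the properties of a terminal class that we need.

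**Lemma 16.** *Every peeling has the following properties.*

*(a) Every vertex of B ∖ C\* sees C\*.*

*(b) Every set P(w) is a clique.*

*(c) If w ∈ C° and y ∈ P(w), some of the pairs can be exchanged so that y becomes a good leaf of w and every critical component contains y. In particular, w is not movable.*

*Proof.* Let Y consist of one vertex of B ∖ C*, or of two vertices of the same set P(w). Let J be the smallest set of indices containing i whenever w_i has a neighbor in Y ∪ {z_j : j ∈ J}. For each i ∈ J, the vertex w_i has such a neighbor different from z_i. We show that all pairs with index in J can be exchanged, one at a time.

At any stage, a critical component contains an expelled vertex w_i. This vertex is tight, so z_i is its only neighbor in the current class C. Consequently, the component contains a vertex of Y or a pending z_j with j ∈ J. In the latter case z_j is good and tight, and we exchange it with w_j.

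Suppose now that every critical component meets Y and that some pair is pending. A vertex z_j enters C only after all its other neighbors have left it. By the minimality of J, some vertex of Y therefore still has a neighbor w_i in C.

It follows that there is at most one critical component. This is clear if |Y| = 1. If |Y| = 2, then either w is in C and that vertex of Y is not tight, or w is in B and joins the two vertices of Y. By Lemma 10 all vertices of B are good, and we can exchange the pending pair of least index in J.

At the end, every critical component meets Y, so some vertex of Y is good. Moreover, all neighbors of Y in the current class belong to C*. Statement (a) follows because every vertex of B sees every class. Statements (b) and (c) follow from Lemma 8. ∎

**Remark 17.** In the fixed configuration, let w ∈ C° and suppose that every vertex of P(w) has degree b. Then |P(w)| ≤ b−1. Otherwise Lemma 13 gives N_B[z] = N_B(w) for at least b vertices z, and N_B(w) induces K_{b+1}.

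## 5. Proof of Theorem 1

We derive a contradiction in each of three cases.

### 5.1. The case b = 1

In a clean configuration B is stable, and each of its vertices has two neighbors in at most one class and is a leaf in all the others. Fix C ∈ 𝒯. For h ∈ C, put λ(h) = d_B(h) + 1 if h sees B and is not movable, and λ(h) = d_B(h) otherwise.

Consider any clean configuration in which C is terminal. Let H ⊆ C contain every vertex of C with at least three neighbors in B. We claim that

$$\sum_{h\in H}\lambda(h)\ge 2|H|+4.\tag{5}$$

The graph G[B ∪ (C ∖ H)] has maximum degree at most two. Since |B| ≥ |C| + 2, at least |H| + 2 of its components are paths with both ends in B, possibly trivial. Peel every such path that sends at most one edge to H, starting from an end without such an edge when the path is nontrivial. By Lemma 16, its last vertex lies in P(h) for some h ∈ H that is not movable, and distinct paths give distinct vertices h. This proves (5).

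Let C′ be any class of 𝒯 − C if ℓ ≥ 2, and let C′ = X if ℓ = 1. We construct a new clean configuration from the fixed one.

Take an original vertex of B with two neighbors in C, and exchange it with its neighbor in C′. If the expelled vertex has a neighbor x in the current set B, then x is good and tight, and it originally had two neighbors in C′. Exchange x into C′, and continue until the configuration is clean. Repeat this procedure until no original vertex with two neighbors in C remains in B. It terminates because vertices entering C′ never leave it.

For ℓ ≥ 2, Lemma 14 justifies these steps. For ℓ = 1, we have X ≠ R by Lemma 9, and only the arc C → X is at risk. At each clean stage, (4) and (5), applied to the movable vertices of C, give at least four witnesses for this arc. The first vertex entering X is adjacent to at most two of them. The subsequent ones are leaves in C and are adjacent to none of the surviving witnesses. So the arc survives and C stays terminal.

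Let B′ be the final set B. Let H consist of the vertices of C that, in the fixed configuration, are movable or do not see B.

A vertex w ∈ C ∖ H has at most three neighbors in the original set B ∪ C′, one of them in B. If three of them lay in B′, one would be a leaf of w. Then w would not be movable and would have at most two neighbors in B′. Hence (5) applies to H in both configurations.

Let h ∈ H. In the fixed configuration λ(h) = d_B(h). Since h has no leaves there, its neighbors in B′ come from C′. If h sees B′ and is not movable in the new configuration, it was not movable originally. In that case it does not see B, and it has a neighbor that stayed in C′. So the new value of λ(h) is at most the original d_{C′}(h).

Add (5) over the fixed configuration and those obtained from all choices of C′. By (4),

$$(\ell+2)|H|\ge\max\{\ell,2\}\,(2|H|+4),$$

which is impossible.

### 5.2. The case b ≥ 2 and ℓ ≤ b

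Peel each C ∈ 𝒯 greedily. While the sets P(w) with w ∈ C° contain a vertex of degree less than b, choose such a vertex z of least degree and append its pair (z,w).

At the end, |P(w)| ≤ b−1 for all w ∈ C°, by Remark 17. By Lemma 16(a), a leaf y in C with d(y) < b remains a candidate until it is covered. So it is covered by some z_i with d(z_i) ≤ d(y).

We distribute charge from C to B as follows:

- Each w_i gives 2b/|Q_i| to every vertex of Q_i.
- Each w ∈ C° gives 1 to every uncovered neighbor in B, and 1 more to every vertex of P(w).

Every vertex of B receives at least 2 from C. Call a vertex of C *loose* if it has 2b+1 neighbors in B. By (4) and Lemma 16(c), a loose vertex spends at most 2b+1 and any other vertex at most 2b. Since 2|B| ≥ 2bm+4, every class of 𝒯 has at least four loose vertices. By (4), ℓ = b, and loose vertices see neither X nor any class of 𝒯.

Put ε = 1/(2b+1), and reduce every payment of a loose vertex by ε. Now nobody spends more than 2b. It suffices to repair the shortfalls within this budget, since then 2ℓ|B| ≤ 2bmℓ, contrary to (3).

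Suppose that y receives less than 2 from C. Then y is uncovered and has exactly two neighbors h, h′ in C°, with h loose. The shortfall is at most 2ε.

*Case 1: d = d(y) ≤ b−2 and y is a leaf in some class of 𝒯.* By (3), y is a leaf in at least max{1,d} classes of 𝒯. Each gives it a surplus of at least 2/(d+1). The total is at least 1 > 2εℓ, which covers all its shortfalls.

*Case 2: otherwise.* By (3), y has at most two neighbors in each class of 𝒯. Choose a loose vertex x, not adjacent to y, in another class C′ ∈ 𝒯. Interchanging h and x gives a configuration with the same set B, in which C is terminal and y is a leaf of h′. Hence d_B(h′) ≤ b+1, and the shortfall is ε. If h′ spends at most 2b−1, it can give ε to each neighbor in B.

Otherwise h′ has b+1 uncovered neighbors and |P(h′)| = b−1. Each z ∈ P(h′) has degree b, so it is a leaf of h′. It is adjacent to y, as otherwise the peeling with the single pair (z,h′) would contradict Lemma 16(c) at h. By Lemma 13,

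$$N_B[z]=N_B(h')=P(h')\cup\{y,y'\}$$

for some y′ not adjacent to y. Both y and y′ have two neighbors in C. So they have degree b−1 and are leaves in C′. All their neighbors in B have degree b, so both are chosen as vertices z_i in the peeling of C′. Each vertex of P(h′) thus receives at least 4 from C′. This surplus pays the shortfalls of y and y′, the only ones in their component.

### 5.3. The case b ≥ 2 and ℓ ≥ b+1

Put

$$\sigma=\frac Db-2=\frac{\ell+1-b}{b},\qquad \theta=\frac{\ell+1-b}{\ell-1}\le\min\{1,\sigma\}.$$

An *island* is a component of G[B] isomorphic to K_b. Peel each C ∈ 𝒯 by appending, as long as possible, a pair (z,w) with w ∈ C°, z ∈ P(w) and d(z) < b, such that

1. N_B[z] = P(w), or
2. N_B[z] is an island containing no leaf of a vertex of C − w.

The sets Q_i of a class are disjoint cliques with at most b vertices, and Q_i contains no leaf of a vertex of C − w_i. Lemma 16, Remark 17 and the maximality of the peeling give:

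**(P1)** If y is a leaf of w ∈ C, then either w ∈ C° and y ∈ P(w), or w = w_i and y ∈ Q_i.

**(P2)** If w ∈ C° and y ∈ P(w), then |P(w)| ≤ min{d(y), b−1}.

Give each vertex in a class of 𝒯 a budget of D. We will deliver an average of at least ℓD/b to the vertices of B. This implies |B| ≤ bm, contrary to (3). The basic rules are:

**(R1)** Each w_i divides D equally among the vertices of Q_i.

**(R2)** Each w ∈ C° gives 1 to every neighbor in B. If P(w) is nonempty, it also divides ℓ equally among the vertices of P(w).

**(R3)** If d(y) ≤ b−2, then for each neighbor w_i of y with y ∉ Q_i, the vertex y divides θ equally among the vertices of Q_i.

A vertex that is covered in C, or lies in some P(w) with w ∈ C°, receives at least D/b from C. Any other vertex y has at least two neighbors in C° and receives at least D/b − σ. We then say that C is *poor* for y. A vertex of degree b has no poor class, and a vertex of degree b−1 has at most one.

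We also allow the following withdrawal.

**(W)** Suppose that h ∈ C°, P(h) = {y₁}, d(y₁) = b−1 and y₁ has no poor class. Then h may take back 1 from y₁, once.

After (W), y₁ still has ℓ ≥ D/b from C.

**Step 1: vertices of degree d ≤ b−2.** Put t = b−d ≥ 2 and x = ℓ−b ≥ 1. Let the vertex have j neighbors in C. It makes at most j−2 payments (R3) for C if C is poor, and at most j−1 otherwise. Its net income from C is therefore at least D/b − (j−1)σ. By (3), these losses total at most tσ = t(x+1)/b.

The vertex is a leaf in at least ℓ − t = x+d classes of 𝒯. By (P1) and (P2), each of them gives it at least D/(d+1) or, when d ≥ 1, at least 1 + ℓ/d. Either amount suffices. Indeed,

$$(x+d)\Bigl(\frac{D}{d+1}-\frac Db\Bigr)=\frac{(x+d)D(t-1)}{b(d+1)}\ge t\sigma,$$

because t−1 ≥ t/2 and (x+d)D ≥ (x+d)(2d+x+5) ≥ 2(d+1)(x+1). Also,

$$(x+d)\Bigl(1+\frac{\ell}{d}-\frac Db\Bigr)=\frac{(x+d)(\ell t-d)}{bd}\ge\frac{\ell t-d}{b}\ge t\sigma.$$

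**Step 2: vertices of degree b−1 outside islands.** Let such a vertex z have a poor class, so that it lacks at most σ. It is a leaf in each of the other ℓ−1 classes. Each of these either gives it a surplus of at least σ/(b−1) ≥ θ/b, or has a pair of kind 1 with Q_i = N_B[z]. If the latter happens at most once, we are done, since ℓ−2 ≥ b−1.

Otherwise the clique Q = N_B[z], not being an island, has a vertex z′ of degree b. Write N_B[z′] = Q + y₀. By Lemma 13, every w_i with Q_i = Q is adjacent to y₀. By (P1), y₀ is not a leaf in those classes, so d(y₀) ≤ b−2. Rule (R3) gives z an extra θ/b for each of them. Its total surplus is at least (ℓ−1)θ/b = σ.

**Step 3: islands.** An island Q needs ℓD in total. If Q is covered in C, it gets D from (R1).

Suppose that Q is uncovered and meets some P(h) with h ∈ C°. By maximality, Q contains a leaf of another vertex h′ ∈ C. By (P1) and Lemma 16(b), P(h) and P(h′) are nonempty subsets of Q. Then Q gets at least b+2ℓ from C, and at least b+2(ℓ−1) ≥ D after withdrawals.

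So Q can fall short only if some class C is poor for all its vertices. Then it lacks D − 2b = (ℓ−1)θ and suffers no withdrawal. Its vertices are leaves in every other class of 𝒯. If they are leaves of two different vertices of one class, that class gives a surplus of ℓ−1, which is enough.

In the remaining case we call Q *needy in C*. Each C′ ∈ 𝒯 − C then has a vertex y whose leaves are exactly Q. We call it a *root* of Q. By maximality, y = w_i and Q_i = Q for some pair of the peeling of C′. It remains to find θ for each root.

**Step 4: paying the roots.** Let Q be needy in C, and let y ∈ C′ be a root of Q. It has at most one neighbor y₀ in B ∖ Q. If d(y₀) ≤ b−2, rule (R3) pays.

Otherwise y₀, if it exists, has degree b−1, has exactly two neighbors in C′ and is a leaf in the other classes. Since y is peeled, y₀ has no poor class. Moreover, y is its only neighbor that is a root. Indeed, peeling two such roots would contradict Lemma 16(a). Thus *y₀ determines y*.

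*Case A: y has a neighbor h ∈ C° with P(h) empty.* Then h pays 1 for y. By (4), it can afford one unit for each of its edges to B and to the classes of 𝒯.

*Case B: y has a neighbor h ∈ C° that is not complete to Q and has P(h) nonempty.* Again h pays 1. We claim that in each C′ ∈ 𝒯 − C it has a neighbor for which it does not pay. Since h sees X, (4) then bounds its expenses by

$$d_B(h)+\ell+\sum_{C'\in\mathcal T-C}\bigl(d_{C'}(h)-1\bigr)\le D.$$

Suppose that h pays for all its neighbors in C′. Use Lemma 16(c) to exchange h with a vertex of P(h). Then exchange each of those neighbors with a vertex of its island not adjacent to h. Before each of these latter exchanges, every critical component contains h, so Lemmas 10 and 14 apply. At the end h lies in B and does not see C′, a contradiction.

*Case C: neither case applies.* Every neighbor h ∈ C° of y is complete to Q and has P(h) = {y₁} for some y₁. Such an h has b+1 neighbors in B, and hence exactly one in each other class.

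There is at most one such neighbor. Suppose that h′ is a second one. Use Lemma 16(c) to exchange y₁ with h. Now Q + h is critical, and we exchange a vertex of Q with h′. Then h′ is good and tight. But h and h′ are nonadjacent leaves of y, contrary to Lemma 8.

Return to the fixed configuration and exchange a vertex of Q with y. The result is clean because b ≥ 2, and C is terminal by Lemma 14. Our peeling of C is still a peeling. Extend it by (y₁,h) if h exists. Now y has no unpeeled neighbor in C. By Lemma 16(a), y₀ exists, and it is either y₁ or some z_j of the original peeling.

- If y₀ = y₁, then h pays by (W).

- If y₀ = z_j, then |Q_j| = b and y ∈ P(z_j) in the extended peeling. No x ∈ Q_j − y₀ is adjacent to y. By Lemma 16(b), every such x has a neighbor in C° or is adjacent to y₁.

  If Q_j is an island, this neighbor is in C°. So Q_j received at least 1 by (R2), in addition to D, and it pays for y. This happens at most once for Q_j and C, because z_j determines y.

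  If Q_j is not an island, its pair is of kind 1 and its vertices have no neighbor in C°. So h exists, and every x ∈ Q_j − y₀ is adjacent to y₁ and has degree b. By Lemma 13, y₁ is adjacent to w_j as well as to h. Hence d(y₁) = b−1, y₁ has no poor class, and h pays by (W).

Finally, each h uses (W) at most once. In the first use, y₁ has two neighbors in a class other than C, and y₀ = y₁. In the second, y₁ has two neighbors in C, and y₀ is the unique vertex of N_B[x] ∖ N_B[y₁] for any x ∈ N_B(y₁). By (3) these situations exclude each other. In both, y₁ determines y₀ and hence y.

All vertices have received the required charge, counting each island as a whole, and no budget has been exceeded. This contradiction proves Theorem 1. ∎

## 6. Consequences and conclusions

Theorem 1 also measures the effect of the cliques it excludes.

**Corollary 18.** *Let k ≥ 3. Let G have n vertices, maximum degree at most k, exactly p components K_{k+1} and, if k is odd, no component K_{k,k}. Then G has a coloring of every type with c₁ ≤ (n−p)/k.*

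*Proof.* We use induction on p. For p = 0 we apply Theorem 1 or Theorem A. For p ≥ 1 we have N ≥ k+1. If N ≥ k+2 and c_{k+2} = c₁, we apply Theorem 1 with k+1 in place of k. Otherwise we color one K_{k+1} with the first k+1 colors and delete it. Both (n−p)/k and the largest size decrease by one, so induction applies. ∎

The bound is attained by disjoint unions of copies of K_k and K_{k+1}. It runs from n/k at p = 0 to Birken's bound n/(k+1) at the largest possible p.

We have not settled Question 7.1 of [12] completely. For k ≥ 3, what remains are the types with c₁ = s+1 that violate (2). They occur only when r ≥ 1 and s < (k−1)(k−r), so they concern finitely many graphs for each k.
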